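\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Commutators in matrix and current algebras]{Commutators in matrix algebras and current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a commutative Noetherian ring of Krull dimension at least $3$. We show that for every $n\ge 2$ there is an $n\times n$ matrix over $R$ which has trace zero but is not a commutator. Earlier constructions over polynomial rings needed a number of variables growing with $n$. For a split simple Lie algebra $\g$ over a field $F$ of characteristic $0$, we show that the current algebra $\g\otimes R$ has bracket width $1$ if the $F$-algebra $R$ is a principal ideal domain, and bracket width $2$ if $R$ is Noetherian of dimension at least $3$. This decides a conjecture of Kunyavskii, Makedonskyi, and Regeta on $\g\otimes F[[t]]$, and answers their questions on $\g\otimes F[t]$ and $\g\otimes F[t,t^{-1}]$. We also prove that the simple Lie algebras attached to Kac--Moody algebras have bracket width $1$, a case left open by Dubouloz, Kunyavskii, and Regeta.
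\end{abstract}

\maketitle

\section{Introduction}

For an associative or Lie algebra $A$, let $[A,A]$ be the additive span of its commutators. It is usually easy to decide whether an element lies in $[A,A]$, and much harder to decide whether it is a single commutator. The first problem is linear, while the second is not. In his study of local derivations, Bre\v sar \cite{B} passed from the second problem to the first. He removed the unknown element $a_x$ from the relation $D(x)=[a_x,x]$ by keeping only its consequence $xD(x)x\in [A,A]$. Such relations survive in the simple quotients of $A$, where they can be tested against a nondegenerate form. In this paper we apply this idea to the question of which elements are commutators when the scalars come from a commutative ring $R$.

Our starting point is the implication
\begin{equation}\label{e1}
c=[a,b]\quad\Longrightarrow\quad ca\in [A,A]\ \mbox{ and }\ cb\in[A,A].
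\end{equation}
Its counterpart for a Lie algebra with an invariant form $\kappa$ is
\begin{equation}\label{e2}
c=[a,b]\quad\Longrightarrow\quad \kappa(c,a)=\kappa(c,b)=0.
\end{equation}
In Section \ref{s2} we choose $c$ so that these relations have too few solutions $a,b$. In Section \ref{s3} we go in the opposite direction, and produce a commutator by making $c$ orthogonal to the whole centralizer of a suitable element.

We begin with matrices. A matrix of trace zero is a commutator if $R$ is a field \cite{AM,Sh}, the ring of integers \cite{LR}, or any principal ideal ring \cite{St1}. Over an arbitrary ring it is a sum of two commutators (see \cite{Me}). Lissner \cite{L} showed in 1961 that one commutator does not suffice over polynomial rings, and Suwama \cite{Su} enlarged the range of sizes $n$ for which this is known; see also \cite{RR}. In these results on polynomial and regular rings, the dimension of the ring has to be large compared with $n$. Suwama also constructed a special one-dimensional Noetherian domain over which there are counterexamples of all sizes. This left open whether, over a polynomial ring in a fixed number of variables, all sufficiently large matrices of trace zero are commutators. Theorem \ref{t1}, our first main result, shows that they are not: counterexamples of every size $n\ge 2$ exist over every Noetherian ring of dimension at least $3$. Thus they exist over $\mathbb Z[x,y]$, and over $F[x,y,z]$ for any field $F$. The same proof gives a multiplicative version.

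The {\em bracket width} of a Lie algebra $L$ is the least number $m$ such that every element of $[L,L]$ is a sum of $m$ commutators; see \cite{BM} for a survey. A split simple Lie algebra $\g$ over a field $F$ of characteristic $0$ has bracket width $1$ by Brown's theorem \cite{Br}. Kunyavskii, Makedonskyi, and Regeta \cite{KMR} proved, for $F$ algebraically closed, that every current algebra $\g\otimes R$ has bracket width at most $2$. They conjectured that the width of $\g\otimes F[[t]]$ is $2$ in types $A_r$ and $C_r$ with $r\ge 2$, and $1$ in all other types \cite[Conjecture 2]{KMR}. They also asked about $R=F[t]$ and about loop algebras \cite[Section 3]{KMR}. Our second main result, Theorem \ref{t2}, states that the width is $1$ in every type and for every principal ideal domain $R$. The conjecture is therefore true outside types $A$ and $C$, and false in these two types. In type $A$ our conclusion is already contained in the work of Stasinski \cite{St1,St2}. The opposite assertion for types $A$ and $C$ appears in \cite{KMR} as a theorem, and we discuss this in Remark \ref{rk}.

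Dubouloz, Kunyavskii, and Regeta \cite[Section 1]{DKR} list subquotients of Kac--Moody algebras as a family of infinite-dimensional simple Lie algebras whose bracket width is unknown. Theorem \ref{t3}, the third main result, shows that the width of these simple algebras is $1$.

Two limitations should be stated. Our results decide the bracket width of $\g\otimes F[x_1,\dots,x_m]$ for all $m\ne 2$, but we do not settle the case $m=2$, nor the matrix problem over $\mathbb Z[x]$. Secondly, the basic tools are classical. Trace relations such as \eqref{e1} are used in \cite{LR,St1}, and reduction to a zero diagonal goes back to \cite{Sh,Br}. What is new is the choice of entries in Section \ref{s2}, and the reduction to a zero Cartan component over principal ideal domains and in Kac--Moody algebras in Section \ref{s3}.

\section{Elements that are not commutators}\label{s2}

Throughout, $R$ is a commutative ring with $1$. Let $\m$ be a maximal ideal of $R$. We call $f_1,\dots,f_N\in\m$ a {\em test sequence} for $\m$ if not all $f_j$ lie in $\m^2$ and
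\[
r_1f_1+\dots+r_Nf_N=0\quad\Longrightarrow\quad r_1,\dots,r_N\in\m
\]
for all $r_1,\dots,r_N\in R$. Elements that are linearly independent modulo $\m^2$ form a test sequence, but their number is bounded by $\dim \m/\m^2$. The first lemma shows that test sequences can be much longer.

\begin{lemma}\label{l1}
Let $R$ be Noetherian and let $\m$ be a maximal ideal of height at least $3$. Then there are test sequences for $\m$ of every length $N\ge 1$.
\end{lemma}

\begin{proof}
By Nakayama's lemma there is an $f_1\in\m\setminus\m^2$. The maximal ideal $\mathfrak n=\m/Rf_1$ of $R/Rf_1$ has height at least $2$. For large $k$, the dimension of $\mathfrak n^k/\mathfrak n^{k+1}$ over $R/\m$ is therefore given by a polynomial in $k$ of positive degree \cite[Theorem 13.4]{Ma}. Hence there are $k\ge 1$ and $f_2,\dots,f_N\in\m^k$ whose images in $\mathfrak n^k/\mathfrak n^{k+1}$ are linearly independent.

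Suppose that $\sum_j r_jf_j=0$. Passing to $\mathfrak n^k/\mathfrak n^{k+1}$ we get $r_2,\dots,r_N\in\m$. Then $r_1f_1\in\m^2$. Since $f_1$ is a nonzero vector in $\m/\m^2$, this gives $r_1\in\m$.
\end{proof}

The next lemma plays the role that \cite[Lemma 2.1]{B} has for algebras over a field. We write $e_{ij}$ for the matrix units, and use a bar for reduction modulo $\m$.

\begin{lemma}\label{l2}
Let $A=M_n(R)$ with $n\ge 2$, let $N=n^2-1$, and let $f_1,\dots,f_N$ be a test sequence for $\m$. Suppose that $c_1,\dots,c_N\in A$ are such that $\bar c_1,\dots,\bar c_N$ form a basis of the trace zero matrices over $R/\m$. Then $c=\sum_j f_jc_j$ has the following properties:
\begin{enumerate}
\item[{\rm (a)}] $c\notin M_n(\m^2)$.
\item[{\rm (b)}] If $a\in A$ and $ca\in [A,A]$, then $\bar a$ is a scalar matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $c$ in $M_n(R/\m)\otimes \m/\m^2$ is $\sum_j\bar c_j\otimes (f_j+\m^2)$. The $\bar c_j$ are linearly independent and some $f_j$ is not in $\m^2$, so this image is nonzero. This proves (a).

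If $ca\in[A,A]$, then $\sum_j \tr(c_ja)f_j=\tr(ca)=0$.By the definition of a test sequence, $\tr(\bar c_j\bar a)=0$ for all $j$. Thus $\bar a$ is orthogonal under the trace form to all $e_{ij}$ and $e_{ii}-e_{jj}$ with $i\ne j$, and (b) follows.
\end{proof}

Recall that $E_n(R)$ is the group generated by the matrices $1+re_{ij}$, where $r\in R$ and $i\ne j$. For $n\ge 3$ it is equal to its commutator subgroup.

\begin{theorem}\label{t1}
Let $R$ be a commutative Noetherian ring of Krull dimension at least $3$, and let $n\ge 2$.
\begin{enumerate}
\item[{\rm (a)}] There is a matrix $c\in M_n(R)$ of trace zero such that $c\ne ab-ba$ for all $a,b\in M_n(R)$.
\item[{\rm (b)}] There is a matrix $g\in E_n(R)$ such that $g\ne aba^{-1}b^{-1}$ for all $a,b\in GL_n(R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $A=M_n(R)$ and $N=n^2-1$. Choose a maximal ideal $\m$ of height at least $3$ and, by Lemma \ref{l1}, a test sequence $f_1,\dots,f_N$ for $\m$. Let $c_1,\dots,c_N$ be the matrices $e_{ij}$, $i\ne j$, together with
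\[
(1+e_{ni})e_{in}(1-e_{ni})=e_{in}+e_{nn}-e_{ii}-e_{ni},\qquad 1\le i<n.
\]
They have trace zero, and they reduce to a basis of the trace zero matrices over $R/\m$.

(a) Let $c=\sum_j f_jc_j$ and suppose that $c=[a,b]$. Then
\[
ca=[a,ba]\quad\mbox{and}\quad cb=[ab,b].
\]
By Lemma \ref{l2}\,(b), we have $a=\lambda 1+a'$ and $b=\mu 1+b'$ with $\lambda,\mu\in R$ and $a',b'\in M_n(\m)$. Hence $c=[a',b']\in M_n(\m^2)$, contrary to Lemma \ref{l2}\,(a).

(b) Each $1+f_jc_j$ lies in $E_n(R)$, and therefore so does
\[
g=(1+f_1c_1)\cdots(1+f_Nc_N).
\]
We can write $g-1=\sum_j f_jc_j'$, where $c_j'=c_j(1+f_{j+1}c_{j+1})\cdots(1+f_Nc_N)$ is congruent to $c_j$ modulo $\m$. Thus Lemma \ref{l2} applies to $g-1$.

Suppose that $g=aba^{-1}b^{-1}$. Then
\[
(g-1)b=[a,ba^{-1}]\quad\mbox{and}\quad a^{-1}(g-1)=[b,a^{-1}b^{-1}].
\]
The second relation implies $(g-1)a^{-1}\in[A,A]$. Hence $\bar b$ and $\bar a^{-1}$ are scalar, and so is $\bar a$. As in (a) we get $[a,b]\in M_n(\m^2)$. But then $g-1=[a,b]a^{-1}b^{-1}\in M_n(\m^2)$, which is again a contradiction.
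\end{proof}

\begin{example}
For any field $F$ and any $k\ge 1$, the element $z$ together with the $k+1$ monomials of degree $k$ in $x,y$ is a test sequence for the ideal $(x,y,z)$ of $F[x,y,z]$. For $k=1$ this gives the familiar $2\times 2$ example with entries $x,y,z,-z$, which goes back to Lissner \cite{L}. For $k=6$ we find that
\[
\left[\begin{matrix} z& x^6& x^5y\\ x^4y^2& x^3y^3& x^2y^4\\ xy^5& y^6& -z-x^3y^3\end{matrix}\right]
\]
is not a commutator. The size $n$ requires $k=n^2-3$. Replacing $z$ by a prime number gives examples over $\mathbb Z[x,y]$.
\end{example}

We turn to Lie algebras. If $\g$ is a Lie algebra over $F$ and $R$ is an $F$-algebra, the {\em current algebra} $\g\otimes R$ has the product $[x\otimes r,y\otimes s]=[x,y]\otimes rs$. It is equal to its derived algebra whenever $\g$ is.

\begin{theorem}\label{t1l}
Let $\g\ne\{0\}$ be a finite-dimensional semisimple Lie algebra over a field $F$ of characteristic $0$, and let $R$ be a commutative Noetherian $F$-algebra of Krull dimension at least $3$. Then some element of $\g\otimes R$ is not a commutator.
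\end{theorem}

\begin{proof}
Let $c_1,\dots,c_N$ be a basis of $\g$, and let $f_1,\dots,f_N$ be a test sequence for a maximal ideal $\m$. The element $c=\sum_j c_j\otimes f_j$ does not lie in $\g\otimes\m^2$. Extend the Killing form $\kappa$ to an $R$-bilinear form on $\g\otimes R$. If $c=[a,b]$, then \eqref{e2} gives $\sum_j\kappa(c_j,a)f_j=0$, and so $\kappa(c_j,a)\in\m$ for all $j$. As $\kappa$ is nondegenerate, $a\in\g\otimes\m$. In the same way $b\in\g\otimes\m$. Hence $c\in\g\otimes\m^2$, a contradiction.
\end{proof}

\begin{remark}\label{r1}
The assumptions on $R$ were needed only to obtain a test sequence. Theorems \ref{t1} and \ref{t1l} therefore also hold for the two-dimensional ring $F[x,y,z]/(z^2)$, where the same monomials can be used. For a fixed $\g$ of dimension $N$, the conclusion of Theorem \ref{t1l} holds even for the one-dimensional domain $F[t^N,t^{N+1},\dots,t^{2N-1}]$, whose $N$ generators form a test sequence.
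\end{remark}

\section{Current algebras, loop algebras, and Kac--Moody algebras}\label{s3}

In this section $F$ is a field of characteristic $0$ and $R$ is a commutative $F$-algebra. Until we come to Kac--Moody algebras, $\g$ is a split simple Lie algebra over $F$ of rank $r$, with a splitting Cartan subalgebra $\h$, root system $\Phi$, and Killing form $\kappa$. We choose root vectors $e_\alpha$ so that $[e_\alpha,e_{-\alpha}]$ is the coroot $\alpha^\vee$. We regard $A_1$ as $C_1$ and $B_2$ as $C_2$. In type $C_r$ we take $\g=\mathfrak{sp}_{2r}(F)$ with the diagonal Cartan subalgebra.

Every $c\in \g\otimes R$ can be written uniquely as
\[
c=c_0+\sum_{\alpha\in\Phi}c_\alpha e_\alpha,\qquad c_0\in\h\otimes R,\quad c_\alpha\in R.
\]
We say that $c$ is {\em hollow} if $c_0=0$, or equivalently, if $\kappa(c,\h)=0$. For hollow elements the necessary condition \eqref{e2} has a converse. If $h\in\h$ is annihilated by no root and $c$ is hollow, then
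\begin{equation}\label{e3}
c=\Big[h,\ \sum_{\alpha\in\Phi}\alpha(h)^{-1}c_\alpha e_\alpha\Big].
\end{equation}
Two elements will be called {\em conjugate} if an $R$-linear automorphism of $\g\otimes R$ maps one to the other. Our aim is to conjugate a given element to a hollow one.

We will use the automorphisms $x_\alpha(t)=\exp(t\ad e_\alpha)$, $t\in R$. They act on the components of $c$ according to the following two rules.
\begin{enumerate}
\item[(R1)] $x_\alpha(t)$ adds $tc_{-\alpha}\alpha^\vee$ to $c_0$.
\item[(R2)] If $\beta\ne\alpha$ is a root, then $x_\alpha(t)$ adds to $c_\beta$ a sum of terms $n_mt^mc_{\beta-m\alpha}$, taken over those $m\ge 1$ for which $\beta-m\alpha$ is a root. Here each $n_m$ is a nonzero element of $F$.
\end{enumerate}
The first lemma holds for an arbitrary $R$. If all roots have the same length, we consider them long.

\begin{lemma}\label{l3}
Suppose that $\g$ is not of type $C_r$, $r\ge 1$. If $c\in\g\otimes R$ is such that $c_\gamma$ is invertible for some long root $\gamma$, then $c$ is conjugate to a hollow element.
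\end{lemma}

\begin{proof}
The long roots form an irreducible simply laced root system of rank $r$. Indeed, it is $\Phi$ itself in types $A,D,E$, and it has type $D_r$, $D_4$, $A_2$ when $\Phi$ has type $B_r$ ($r\ge 3$), $F_4$, $G_2$, respectively. We normalize long roots by $(\alpha,\alpha)=2$. The Weyl group is transitive on them, so this system has a base $\alpha_1,\dots,\alpha_r$ with $\alpha_1=\gamma$. Its Dynkin diagram is a tree. We may therefore number the base so that each $\alpha_{i+1}$ is joined to exactly one of $\alpha_1,\dots,\alpha_i$. Set
\[
\gamma_i=\alpha_1+\dots+\alpha_i.
\]
Since $(\gamma_i,\alpha_{i+1})=-1$, it follows by induction that all $\gamma_i$ are long roots, and that $(\gamma_i,\gamma_{i+1})=1$. The coroots $\gamma_i^\vee$ form a basis of $\h$, and $\alpha_{i+1}^\vee=\gamma_{i+1}^\vee-\gamma_i^\vee$. For $m\ge 1$, the vectors
\begin{equation}\label{e4}
\gamma_i-m\alpha_{i+1}\quad\mbox{and}\quad \gamma_{i+1}+m\gamma_i
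\end{equation}
have squared length $2+2m+2m^2>2$, so they are not roots.

We claim that for each $i=1,\dots,r$ we can replace $c$ by a conjugate such that
\begin{equation}\label{e5}
c_{\gamma_i}\ \mbox{is invertible}\quad\mbox{and}\quad c_0\in R\gamma_i^\vee+\dots+R\gamma_r^\vee.
\end{equation}
For $i=1$ this is our assumption. Let \eqref{e5} hold for some $i<r$. By (R2) and \eqref{e4}, the map $x_{\alpha_{i+1}}(s)$ leaves $c_{\gamma_i}$ unchanged and adds $n_1sc_{\gamma_i}$ to $c_{\gamma_{i+1}}$. We choose $s$ so that $c_{\gamma_{i+1}}$ becomes $1$. By (R1), condition \eqref{e5} still holds. Next we apply $x_{-\gamma_i}(t)$. This adds $-tc_{\gamma_i}\gamma_i^\vee$ to $c_0$ and, again by \eqref{e4}, leaves $c_{\gamma_{i+1}}$ unchanged. For a suitable $t$ we obtain \eqref{e5} with $i+1$ in place of $i$. This proves the claim.

Once \eqref{e5} holds for $i=r$, a suitable $x_{-\gamma_r}(t)$ makes $c_0$ zero.
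\end{proof}

It remains to create an invertible coefficient. We first need a way of satisfying finitely many nonvanishing conditions at once. The argument is of the same kind as in \cite[Lemma 3.10]{B}.

\begin{lemma}\label{l4}
Let $\mathcal X$ be a set of locally nilpotent operators on a vector space $V$ over $F$, and let $G$ be the group generated by all $\exp(tX)$ with $t\in F$ and $X\in\mathcal X$. For $i=1,\dots,m$, let $K_i$ be a field extension of $F$, let $y_i\in V\otimes K_i$, and let $\varphi_i$ be a $K_i$-linear functional on $V\otimes K_i$. Suppose that for each $i$ there is a product $P_i$ of operators from $\mathcal X$, possibly empty, such that $\varphi_i(P_iy_i)\ne 0$. Then there is a $g\in G$ such that $\varphi_i(gy_i)\ne 0$ for all $i$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_s$ be the list of the factors of $P_1$, followed by those of $P_2$, and so on. The expression
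\[
p_i(t_1,\dots,t_s)=\varphi_i\big(\exp(t_1X_1)\cdots\exp(t_sX_s)y_i\big)
\]
is a polynomial over $K_i$. It is nonzero, because $\varphi_i(P_iy_i)$ is one of its coefficients. Expand the coefficients of $p_i$ in a basis of $K_i$ over $F$, and let $q_i$ be a nonzero component of $p_i$. Since $F$ is infinite, $q_1\cdots q_m$ does not vanish at some point of $F^s$. This point gives the required $g$.
\end{proof}

Now let $R$ be a principal ideal domain. An element of a free $R$-module of finite rank is {\em unimodular} if it is nonzero modulo every maximal ideal, or equivalently, if it is a member of a basis. Every element is a multiple of a unimodular one. The next lemma is a consequence of the normal form of Laffey and Reams \cite{LR}, as extended by Stasinski \cite{St1}. We include a proof, which follows their idea of making one entry minimal with respect to divisibility.

\begin{lemma}\label{l5}
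Let the $F$-algebra $R$ be a principal ideal domain and let $n\ge 3$. If $c\in M_n(R)$ is unimodular and has trace zero, then there is a $u\in R^n$ such that $u$ and $cu$ are two members of a basis of $R^n$.
\end{lemma}

\begin{proof}
As the characteristic is $0$, the matrix $c$ is not scalar modulo any maximal ideal. Consider the pairs $(w,u)$, where $w$ is a unimodular row, $u$ is a unimodular column, and $wu=0$. Since $c$ is not scalar, $wcu\ne 0$ for some pair. Let $Rd$ be maximal among the nonzero ideals $R\,wcu$, and call a pair {\em extremal} if $wcu=d$.

Let $(w,u)$ be extremal. The kernel $W$ of $w$ is a direct summand of $R^n$ of rank $n-1$. The ideal $wcW$ is generated by the value of $wc$ at an element of $W$, and this element is necessarily unimodular. Hence $wcW=Rd$ by maximality. It follows that $W=Ru\oplus N$, where $N$ has rank $n-2$ and $wcN=\{0\}$. In particular,
\begin{equation}\label{e6}
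(w,u+v)\ \mbox{is extremal for every $v\in N$.}
\end{equation}
If $d$ is invertible, then $R^n=Rcu\oplus Ru\oplus N$ and we are done. Suppose that $d$ has a prime factor $p$, and use a bar for reduction modulo $p$. Then $\bar w\bar c$ vanishes on the kernel of $\bar w$. Thus the row of any extremal pair is a left eigenvector of $\bar c$.

By symmetry, the module of rows annihilating $u$ has the form $Rw\oplus N'$, where $(w+v',u)$ is extremal for every $v'\in N'$. So the affine space $\bar w+\bar N'$ consists of left eigenvectors of $\bar c$. The field $R/Rp$ is infinite and there are only finitely many eigenspaces, so this affine space lies in one of them. It spans the space of all rows annihilating $\bar u$. Consequently, there is a scalar $\mu$ such that the image of $\bar c-\mu 1$ is contained in the line spanned by $\bar u$.

This holds for every extremal pair. Take a unimodular $v\in N$. By \eqref{e6}, there is a scalar $\nu$ such that the image of $\bar c-\nu 1$ is contained in the line spanned by $\bar u+\bar v$. The matrix $(\mu-\nu)1$ has rank at most $2<n$, so $\mu=\nu$. The two lines are distinct, and hence $\bar c=\mu 1$. This is a contradiction.
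\end{proof}

Type $C$ is not covered by Lemma \ref{l3} and needs its own argument.

\begin{lemma}\label{l6}
Let the $F$-algebra $R$ be a principal ideal domain and let $r\ge 2$. Then every unimodular $c\in\mathfrak{sp}_{2r}(R)$ has zero diagonal in some symplectic basis of $R^{2r}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the symplectic form. The form $q(x,y)=\omega(cx,y)$ is symmetric. In a symplectic basis $u_1,\dots,u_r,v_1,\dots,v_r$, with $\omega(u_i,v_j)=\delta_{ij}$, the diagonal entries of $c$ are $\pm q(u_i,v_i)$. We write $q_{ij}=q(u_i,u_j)$. Recall that any unimodular vector is the first member of a symplectic basis, and that any change of basis in the span of the $u_i$ extends to a change of symplectic basis.

Choose $u_1$ by Lemma \ref{l5}, so that $u_1$ and $cu_1$ are part of a basis. Choose $v_1$ with $\omega(u_1,v_1)=1$, and let $V'$ be the orthogonal complement of $u_1$ and $v_1$. The functionals $\omega(u_1,\,\cdot\,)$ and $q(u_1,\,\cdot\,)$ are part of a basis of the dual module. Therefore $q(u_1,\,\cdot\,)$ maps $Ru_1\oplus V'$ onto $R$. Take a unimodular $u_2\in V'$ such that $q_{12}$ generates the ideal $q(u_1,V')$, and extend it to a symplectic basis of $V'$. Then $q_{11}$ and $q_{12}$ are coprime. Adding combinations of $u_1$ and $u_2$ to the remaining $u_j$, we may assume that
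\begin{equation}\label{e7}
q_{1j}=1\quad\mbox{for all $j\ge 3$.}
\end{equation}

We now make $q_{11},q_{12},q_{22}$ pairwise coprime. Replacing $u_2$ by $u_2+\lambda u_1$ preserves \eqref{e7}, $q_{11}$, and $\Delta=q_{12}^2-q_{11}q_{22}$, while $q_{12}$ and $q_{22}$ become
\[
q_{12}'=q_{12}+\lambda q_{11}\quad\mbox{and}\quad q_{22}'=q_{22}+2\lambda q_{12}+\lambda^2q_{11}.
\]
If $q_{11}$ is invertible, choose $\lambda\in R$ so that $q_{12}'=1$. If $q_{11}=0$, then $q_{12}$ is invertible and we choose $\lambda\in R$ so that $q_{22}'=1$. In the remaining case $q_{11}\Delta\ne 0$, since $q_{11}$ has a prime factor and this factor does not divide $q_{12}$. Let $p$ be one of the finitely many prime factors of $q_{11}\Delta$. If $p$ divides $q_{11}$, then it does not divide $q_{12}'$, and it divides $q_{22}'$ for at most one $\lambda\in F$. If $p$ does not divide $q_{11}$, then it divides $q_{12}'$ for at most one $\lambda\in F$. Choose a $\lambda\in F$ avoiding all these values. A prime not dividing $q_{11}\Delta$ cannot divide both $q_{12}'$ and $q_{22}'$. Hence no prime divides two of $q_{11},q_{12}',q_{22}'$, as desired.

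Finally, for a symmetric matrix $(s_{ij})$ over $R$, replacing each $v_i$ by $v_i+\sum_j s_{ij}u_j$ gives another symplectic basis. This adds $\sum_j s_{ij}q_{ij}$ to $q(u_i,v_i)$. By \eqref{e7}, we can use the entries $s_{1j}=s_{j1}$ to make $q(u_j,v_j)=0$ for all $j\ge 3$. The entries $s_{11},s_{12},s_{22}$ affect only $q(u_1,v_1)$ and $q(u_2,v_2)$, through the matrix
\[
\left[\begin{matrix} q_{11}&q_{12}&0\\ 0&q_{12}&q_{22}\end{matrix}\right].
\]
Its $2\times 2$ minors $q_{11}q_{12}$, $q_{11}q_{22}$, $q_{12}q_{22}$ generate $R$. It therefore maps $R^3$ onto $R^2$, and the last two diagonal terms can be made zero as well.
\end{proof}

We can now prove the second main result.

\begin{theorem}\label{t2}
Let $\g$ be a split simple Lie algebra over a field $F$ of characteristic $0$, and let $R$ be an $F$-algebra which is a principal ideal domain. Then every element of $\g\otimes R$ is a commutator. If the rank of $\g$ is at least $2$, then every element of $\g\otimes R$ is conjugate to a hollow element.
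\end{theorem}

\begin{proof}
Both properties pass from an element to its $R$-multiples, so it is enough to treat a unimodular $c$. In view of \eqref{e3}, the second assertion implies the first when $r\ge 2$. We distinguish three cases.

\smallskip

{\bf Case 1: $\g=\mathfrak{sl}_2(F)$.} The orthogonal complement of $c$ with respect to $\kappa$ is a direct summand of rank $2$, and its own orthogonal complement is $Rc$. Let $a,b$ be a basis of this summand. By \eqref{e2}, $[a,b]=\lambda c$ for some $\lambda\in R$. Modulo any maximal ideal, $a$ and $b$ are linearly independent elements of $\mathfrak{sl}_2$ over a field of characteristic $0$, so they do not commute. Thus $\lambda$ is invertible and $c=[a,\lambda^{-1}b]$.

\smallskip

{\bf Case 2: $\g$ is of type $C_r$ with $r\ge 2$.} This is Lemma \ref{l6}.

\smallskip

{\bf Case 3: $\g$ is not of type $C$.} Let $\theta$ be the highest root, and let $K$ be a field extension of $F$. An element of $\g\otimes K$ that commutes with all $e_\alpha$, $\alpha>0$, is a multiple of $e_\theta$, and all sufficiently long products of the operators $\ad e_\alpha$, $\alpha>0$, are zero. Hence any nonzero element of $\g\otimes K$ is sent to a nonzero multiple of $e_\theta$ by some product of these operators. The analogous statement holds for the negative roots and $e_{-\theta}$.

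Apply Lemma \ref{l4} to the negative roots and the field of fractions of $R$. After a conjugation we may assume that $c_{-\theta}\ne 0$. Only finitely many maximal ideals contain $c_{-\theta}$, and $c$ is nonzero modulo each of them. Apply Lemma \ref{l4} again, this time to the positive roots and the residue fields of these ideals. We obtain a product of maps $x_\alpha(t)$, $\alpha>0$, after which $c_\theta$ lies in none of these ideals. By (R2), this product does not change $c_{-\theta}$. Thus we may assume that
\begin{equation}\label{e8}
Rc_\theta+Rc_{-\theta}=R.
\end{equation}

The long roots form an irreducible simply laced system of rank at least $2$. So $\theta$ lies in a subsystem of type $A_2$ consisting of long roots. The corresponding root vectors and coroots span a subalgebra $\s$, which we identify with $\mathfrak{sl}_3(F)$ so that the root vectors are multiples of matrix units. Let $c'$ be the component of $c$ in $\s\otimes R$ with respect to the decomposition $\g=\s\oplus\s^\perp$. By \eqref{e8}, $c'$ is unimodular. Lemma \ref{l5} shows that $c'$ is similar to a matrix whose $(2,1)$ entry is $1$. Rescaling the third basis vector, we may take the conjugating matrix from $SL_3(R)$.

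Since $SL_3$ is simply connected, the adjoint action of $\s$ on $\g$ comes from a homomorphism of algebraic groups $SL_3\to\operatorname{Aut}(\g)$. Hence $SL_3(R)$ acts on $\g\otimes R$ by automorphisms. This action preserves $\s^\perp\otimes R$, and on $\s\otimes R$ it is matrix conjugation. Therefore $c$ has a conjugate with an invertible coefficient at a long root. Lemma \ref{l3} completes the proof.
\end{proof}

Combining this with Section \ref{s2} gives the following description.

\begin{corollary}\label{c1}
Let $\g$ be a split simple Lie algebra over a field $F$ of characteristic $0$.
\begin{enumerate}
\item[{\rm (a)}] The Lie algebras $\g\otimes F[[t]]$, $\g\otimes F[t]$, and $\g\otimes F[t,t^{-1}]$ have bracket width $1$.
\item[{\rm (b)}] If $R$ is a commutative Noetherian $F$-algebra of Krull dimension at least $3$, then $\g\otimes R$ has bracket width $2$.
\end{enumerate}
\end{corollary}

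\begin{proof}
Part (a) is a special case of Theorem \ref{t2}. In (b), the width is at least $2$ by Theorem \ref{t1l}. For the upper bound (compare \cite[Theorem 1]{KMR}), note that $c-c_0$ is a commutator by \eqref{e3}. If $\alpha_1,\dots,\alpha_r$ are the simple roots and $c_0=\sum_i\lambda_i\alpha_i^\vee$, then $c_0=\big[\sum_i e_{\alpha_i},\sum_i\lambda_ie_{-\alpha_i}\big]$.
\end{proof}

\begin{remark}\label{rk}
Corollary \ref{c1}\,(a) contradicts \cite[Theorem 3\,(ii) and Corollary 4]{KMR}, where the width is said to be $2$ in types $A_r$ and $C_r$, $r\ge 2$. The proof given there rests on the assertion that two elements whose commutator is a matrix of rank one have a nonzero common centralizer in $\g$. This assertion fails. In $\mathfrak{sl}_n(F)$, let $a$ be diagonal with distinct entries and let $b=e_{12}+e_{13}+\dots+e_{1n}$. Then $[a,b]$ has rank one. A matrix commuting with $a$ is diagonal, and if it also commutes with $b$ it is scalar. So the common centralizer in $\mathfrak{sl}_n(F)$ is zero.
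\end{remark}

Remark \ref{r1} shows that the principal ideal domain in Theorem \ref{t2} cannot be replaced by an arbitrary Noetherian domain of dimension $1$. The next example shows that the restriction on the rank in its second assertion is also needed.

\begin{example}
Let $R=\mathbb Q[t]$ and
\[
c=\left[\begin{matrix}1&t\\ t^2+1&-1\end{matrix}\right].
\]
The polynomial $-\det c=t^3+t+1$ is irreducible. If $c$ were similar to a matrix with zero diagonal, one of the other two entries of that matrix would be invertible. Then $\det(u,cu)$ would be invertible for some $u=(u_1,u_2)\in R^2$. However,
\[
t\det(u,cu)=(t^3+t+1)u_1^2-(u_1+tu_2)^2.
\]
The two terms on the right have degrees of different parity, so the right-hand side has degree at least $3$ if $u_1\ne 0$. If $u_1=0$, then $\det(u,cu)=-tu_2^2$. In neither case is $\det(u,cu)$ invertible.
\end{example}

The remainder of the paper concerns Kac--Moody algebras over $F=\mathbb C$, for which we follow \cite{K}. Let $C$ be an indecomposable $r\times r$ generalized Cartan matrix, not necessarily symmetrizable. Let $\g=\g(C)$ have Cartan subalgebra $\h$, simple roots $\alpha_i$, and Chevalley generators $e_i,f_i$. Write $\g'=[\g,\g]$, and let $\mathfrak z$ be the center of $\g$. We need the following facts.
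\begin{enumerate}
\item[(K1)] $\g'$ is the direct sum of all root spaces and of the space $\h'$ with basis $\alpha_i^\vee=[e_i,f_i]$, $1\le i\le r$. Moreover, $\mathfrak z\subseteq\h'$ \cite[Section 1.3 and Proposition 1.6]{K}.
\item[(K2)] Every ideal of $\g$ contains $\g'$ or is contained in $\mathfrak z$ \cite[Proposition 1.7]{K}.
\item[(K3)] The operators $\ad e_i$ and $\ad f_i$ are locally nilpotent \cite[Lemma 3.5]{K}.
\item[(K4)] If $Cv=0$ for a nonzero vector $v$ with nonnegative entries, then $C$ is of affine type \cite[Theorem 4.3]{K}.
\end{enumerate}
The simple Lie algebras arising from this construction are the algebras $\g'/\mathfrak z$ with $C$ not of affine type.

Here no Weyl group averaging is available, and in general there is no highest root. However, over a field every nonzero coefficient is invertible, and we can remove the Cartan component one simple root at a time.

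\begin{theorem}\label{t3}
Let $C$ be an indecomposable generalized Cartan matrix. Then every element of $\g'$ is a commutator in $\g=\g(C)$. If $C$ is not of affine type, then every element of $\g'$ is a commutator in $\g'$. In particular, the simple Lie algebra $\g'/\mathfrak z$ has bracket width $1$.
\end{theorem}

\begin{proof}
Let $c\in\g'$, and let $c_0\in\h'$ be its Cartan component. If $c$ is central, then $c=\sum_i\lambda_i\alpha_i^\vee=\big[\sum_i e_i,\sum_i\lambda_if_i\big]$. Assume that $c$ is not central. For $y\in\g'$, denote by $\varphi_j(y)$ and $\psi_j(y)$ the coefficients of $e_j$ and $f_j$ in the root space decomposition of $y$.

Some component $y$ of $c$ in this decomposition is not central. The ideal generated by $y$ is spanned by the elements $Py$, where $P$ runs through the products of the operators $\ad e_i$ and $\ad f_i$. By (K2) this ideal contains each $e_j$. Every $Py$ is homogeneous, and the root space of $\alpha_j$ is $\mathbb Ce_j$. Hence $P_jy$ is a nonzero multiple of $e_j$ for some product $P_j$. The other components of $c$ are sent by $P_j$ to components of other degrees, so $\varphi_j(P_jc)\ne 0$. By (K3) and Lemma \ref{l4}, we may replace $c$ by its image under an automorphism of $\g$ and assume that $\varphi_j(c)\ne 0$ for all $j$.

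Thus the condition
\begin{equation}\label{e9}
\varphi_j(c)\ne 0\ \mbox{ for all $j\ge i$}\quad\mbox{and}\quad c_0\in\sum_{j\ge i}\mathbb C\alpha_j^\vee
\end{equation}
holds for $i=1$. Suppose that it holds for some $i\le r$, and put $c(s)=\exp(s\ad f_i)c$. The only roots that are multiples of $\alpha_i$ are $\pm\alpha_i$, and $(\ad f_i)^2e_i=-2f_i$. Therefore $\psi_i(c(s))$ is a polynomial of degree $2$ in $s$ with leading coefficient $-\varphi_i(c)$. For $j>i$, the polynomial $\varphi_j(c(s))$ is nonzero at $s=0$. Choose $s$ so that none of these polynomials vanishes, and replace $c$ by $c(s)$. This changes $c_0$ only by a multiple of $\alpha_i^\vee$.

Next apply $\exp(t\ad e_i)$. It adds $t\psi_i(c)\alpha_i^\vee$ to $c_0$. It does not change $\varphi_j(c)$ for $j>i$, because $\alpha_j-m\alpha_i$ is neither a root nor zero for $m\ge 1$. As $\psi_i(c)\ne 0$, a suitable $t$ gives \eqref{e9} with $i+1$ in place of $i$. After $r$ steps we have $c_0=0$.

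Now $c=\sum_{\alpha\in S}y_\alpha$, where $S$ is a finite set of roots and $y_\alpha$ lies in the root space of $\alpha$. Choose $h\in\h$ with $\alpha(h)\ne 0$ for all $\alpha\in S$. Then
\[
c=\Big[h,\ \sum_{\alpha\in S}\alpha(h)^{-1}y_\alpha\Big],
\]
which proves the first assertion. If a root $\pm\sum_j v_j\alpha_j$ with $v_j\ge 0$ vanishes on $\h'$, then $Cv=0$. By (K4), this cannot happen unless $C$ is of affine type. In all other cases we can therefore take $h\in\h'$. Since automorphisms of $\g$ preserve $\g'$, the remaining assertions follow.
\end{proof}

If $C$ is of untwisted affine type, then $\g'/\mathfrak z$ is a loop algebra. It is not simple, but its bracket width is also $1$, by Corollary \ref{c1}\,(a).

\end{document}
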